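# Which vertices affect the dimensions of a multi-fan algebra?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayzenberg proved that the graded dimensions of a multi-fan algebra do not depend on the characteristic function at smooth vertices. For arbitrary simplicial cycles over any infinite field, we replace smoothness by a topological condition that is necessary and sufficient for this independence to hold in all subdivisions. We deduce a classification of the cycles all of whose subdivisions satisfy the Ayzenberg–Masuda independence conjecture. Some of them have non-isolated singularities. We also give a closed formula for the dimensions of every cycle with isolated singularities. It proves Ayzenberg's conjectured formula for suspended surfaces and solves his problem on links in $S^3$.

## 1. Introduction

### 1.1. Setting

Fix an infinite field $k$, an integer $n\ge2$, and $V=k^n$ with basis $e_1,\dots,e_n$. Let $\omega=\sum\omega_FF$ be a nonzero simplicial $(n-1)$-cycle. Let $K$ be the complex generated by the faces with $\omega_F\ne0$, and let $(h_j)$ be its $h$-vector. Subdivisions of $K$ are linear and carry the subdivided cycle.

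A *characteristic function* $\lambda$ assigns vectors of $V$ to the vertices, and is linearly independent on every face. For an ordered face $G$, let $\lambda_G$ be the wedge product of its vectors, and put $V_G=V/\operatorname{span}\lambda(G)$.

Let $R=k[K]$ be the face ring, and let $\Theta$ be the ideal generated by the forms $\sum_v\lambda(v)_ix_v$, $1\le i\le n$. There is a functional $\deg:(R/\Theta)_n\to k$ with $\deg x^F=\omega_F/\det\lambda_F$ for all facets $F$. Let $A$ be the quotient of $R/\Theta$ by the radical of the pairing $\deg(fg)$, and put
$$d_j=d_j(K,\lambda)=\dim A_j=d_{n-j}.$$
Over $\mathbb R$, this is the multi-fan algebra of [AM, Ay] with its grading halved: $x_v$ acts as $\partial/\partial c_v$, and $\deg$ applies an operator to the volume polynomial. It is also the Gorenstein quotient studied in [APP, LNS].

Call $K$ *rigid* if $d=(d_j)$ does not depend on $\lambda$. Call a vertex $v$ *irrelevant in $K$* if $d(K,\lambda)=d(K,\lambda')$ whenever $\lambda$ and $\lambda'$ differ only at $v$.

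### 1.2. Previous results

Connected oriented homology manifolds are rigid, by Novik and Swartz [NS1]. Ayzenberg and Masuda [AM] conjectured that all cycles are rigid. Ayzenberg [Ay] disproved this, and proved that *a vertex whose link is a homology sphere is irrelevant*. To my knowledge, this is the best previous general criterion. He also proved that the number of possible $d$-vectors is a topological invariant of 3-pseudomanifolds with isolated, non-adjacent singular vertices.

There are related results for the larger ring $R/\Theta$. Miller, Novik and Swartz [MNS] showed that its Hilbert function is independent of $\lambda$ for complexes with "homologically isolated singularities". Novik and Swartz [NS2] computed it in that case. For arbitrary isolated singularities and generic $\lambda$, they proved that its difference from $h$ is a PL invariant. See also [Sa]. These results do not compute the Hilbert function of $A$.

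### 1.3. New results

For a nonempty face $G$, let $\operatorname{cost}G=\{F\in K:F\not\supseteq G\}$. Define
$$L_*(\varnothing)=\widetilde H_*(K)/k\omega,\qquad L_*(G)=H_*(K,\operatorname{cost}G)/k\omega,\qquad b_q(G)=\dim L_q(G).$$
Coefficients are in $k$, and the quotients affect only degree $n-1$. Recall that $H_q(K,\operatorname{cost}G)\cong\widetilde H_{q-|G|}(\operatorname{lk}G)$ is the local homology at an interior point of $G$.

A nonempty face $G$ is *singular* if $L_*(G)\neq0$. The *singular locus* $\Sigma$ is the subcomplex generated by $\varnothing$ and the singular faces. Let $r_G:L_*(\varnothing)\to L_*(G)$ be the natural map, and let $W_G^q\subseteq L_q(\varnothing)^*$ be the image of its transpose.

For a vertex $v$, put $U_v=|K|\setminus\{v\}$. Its Borel–Moore homology is $\widetilde H_*(K)$, so cap product with $\omega$ maps $H^{n-1-q}(U_v)$ to $\widetilde H_q(K)$. Simplicially, this is the relative cap product of the pair $(K-v,\operatorname{lk}v)$, where $K-v=\operatorname{cost}v$.

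**Theorem A.** *A vertex $v$ is irrelevant in $K$ and in every subdivision of $K$ if and only if both of the following hold.*

*(a) No singular face of dimension at least $2$ contains $v$.*

*(b) For $1\le q\le n-1$,*
$$H_q(K)=\operatorname{im}H_q(U_v)+\omega\frown H^{n-1-q}(U_v).$$

At a smooth vertex both conditions hold trivially, so Theorem A contains Ayzenberg's theorem. Subdivisions are needed for the converse (Example 7.3).

**Theorem B.** *All subdivisions of $K$, including $K$, are rigid if and only if $\dim\Sigma\le1$ and, for each $q$, the sum $\sum_vW_v^q$ is direct.*

*If $\dim\Sigma\le0$ and no two singular vertices are adjacent, then $v$ is irrelevant in $K$ itself if and only if $W_v^q\cap\sum_{u\ne v}W_u^q=0$ for all $q$.*

**Theorem C.** *Suppose that $\dim\Sigma\le1$ and $r_e=0$ for every edge $e$ of $\Sigma$. (This includes all cycles with isolated singularities.) Then for every $\lambda$ and $0\le p\le n$,*
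$$d_p=h_{n-p}-\binom np b_p(\varnothing)-\sum_{q>p}\sum_{G\in\Sigma}(-1)^{q-p-|G|}\binom{n-|G|}{p}b_q(G)+\rho_p(\lambda),$$
*where the inner sum includes $G=\varnothing$, and*
$$\rho_p(\lambda)=\dim\sum_vW_v^p\otimes\Lambda^p\big(\lambda(v)^\perp\big),$$
*with the sum taken in $L_p(\varnothing)^*\otimes\Lambda^pV^*$.*

**Theorem D.** *Let $(K,\omega,\lambda)$ and $(K',\omega',\lambda')$ be arbitrary. Suppose a homeomorphism $|K|\to|K'|$ takes $[\omega]$ to $[\omega']$, and restricts to a simplicial isomorphism $\Sigma\to\Sigma'$ matching $\lambda$ with $\lambda'$. Then $d(K,\lambda)-h(K)=d(K',\lambda')-h(K')$.*

All four theorems follow from a formula for $d-h$ in terms of a finite complex supported on $\Sigma$ (Theorem 3.1).

Several tools are borrowed. The system $D$ below is the dualizing complex of the face ring, viewed as a complex of squarefree modules [Ya]. Exterior-algebra coefficients of this kind appear in [TW, Ay2]. Koszul double complexes are used for manifolds in [AY]. Lemma 4.3 is a computation in the style of Zeeman's dihomology [Ze].

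## 2. Coefficient systems

A *system* $M$ on a simplicial complex $\Gamma$ consists of cochain complexes $M_G$, for $G\in\Gamma$ including $\varnothing$, and compatible chain maps $M_G\to M_{G'}$, $m\mapsto m|_{G'}$, for $G\subseteq G'$. Each $M_G$ has finite-dimensional total cohomology. Given a characteristic function on $\Gamma$, define
$$\mathcal C_p(\Gamma,\lambda;M)=\bigoplus_{G\in\Gamma}M_G[-|G|]\otimes\Lambda^pV_G .$$
Write its elements as $m\langle G\rangle\xi$, of degree $|m|+|G|$, where the symbol $\langle G\rangle$ is alternating in the vertices. The differential is
$$d(m\langle G\rangle\xi)=(dm)\langle G\rangle\xi+(-1)^{|m|}\sum_{u\notin G,\ uG\in\Gamma}m|_{uG}\langle uG\rangle\bar\xi .$$

For a subcomplex $\Gamma'$, the restriction $\mathcal C_p(\Gamma)\to\mathcal C_p(\Gamma')$ is a surjective chain map. Its kernel has a finite filtration with quotients
$$M_G[-|G|]\otimes\Lambda^pV_G,\qquad G\in\Gamma\setminus\Gamma'.\tag{1}$$
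The same filtration shows that a facewise quasi-isomorphism of systems induces quasi-isomorphisms on all $\mathcal C_p$.

We use three systems on $K$.

- The constant system $\underline k$ lies in degree $0$.
- The complex $D_G$ is the augmented chain complex of $K$ modulo the faces not containing $G$. A face $F\supseteq G$ has degree $n-|F|$, and the differential is $\partial$.
- The map $\phi:\underline k\to D$, $1\mapsto\omega$, is injective at every face, since $K$ is the support of $\omega$. Let $C$ be its cokernel.

Thus $H^c(C_G)=L_{n-1-c}(G)$. Facets are nonsingular and all other faces have nonempty links, so
$$H^c(C_G)\ne0\ \Longrightarrow\ 0\le c\le n-1-|G|.\tag{2}$$
When no system is named, it is $C$. We write $\mathcal C=\mathcal C_0$; this complex does not involve $\lambda$. There is an evident chain map
$$\mathcal C(\Gamma)\otimes\Lambda^pV\to\mathcal C_p(\Gamma,\lambda).\tag{3}$$

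For a complex $X$, put
$$\chi_j(X)=\sum_{i<j}(-1)^{j-i}\dim H^i(X).$$
For an exact sequence $0\to X'\to X\to X''\to0$, the long exact sequence gives
$$\chi_j(X)=\chi_j(X')+\chi_j(X'')+\operatorname{rank}\big(H^{j-1}(X'')\to H^j(X')\big).\tag{4}$$
Throughout the proofs, $p+j=n$.

## 3. The localization formula

**Theorem 3.1.** *For every cycle, every $\lambda$ and $0\le j\le n$,*
$$d_j=h_j+\chi_j\big(\mathcal C_p(\Sigma,\lambda)\big).$$

*Proof.* Put $\mathcal R_p=\mathcal C_p(K,\lambda;\underline k)$ and $\mathcal D_p=\mathcal C_p(K,\lambda;D)$. Steps 1–4 show that $d_j$ is the rank of $H^j(\mathcal R_p)\to H^j(\mathcal D_p)$.

**Step 1: the cohomology of $\mathcal D_p$.** Filter the elements $F\langle G\rangle\xi$ by $|F|$. Up to a shift, the piece belonging to $F$ is $\bigoplus_{G\subseteq F}\langle G\rangle\Lambda^pV_G$.

Extend $\lambda(F)$ to a basis of $V$. A wedge monomial in this basis contributes the augmented cochain complex of the simplex on those vertices of $F$ that it omits. That complex is acyclic unless the monomial is divisible by $\lambda_F$. Hence the subcomplex
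$$\mathcal E_p=\bigoplus_{|F|\le p}F\langle\varnothing\rangle\big(\lambda_F\wedge\Lambda^{p-|F|}V\big)$$
includes quasi-isomorphically into $\mathcal D_p$. It lies in degrees at least $j$. Therefore $H^i(\mathcal D_p)=0$ for $i<j$, and
$$Y_j:=H^j(\mathcal D_p)=\Big\{y=\sum_{|F|=p}y_F\,F\otimes\lambda_F:\ \partial y=0\Big\}.\tag{5}$$

**Step 2: module structures.** A system $M$ on $K$ defines a complex of $R$-modules $\widehat M=\bigoplus_ax^aM_{\operatorname{supp}a}$, where $x^a$ runs over the nonzero monomials of $R$. Consider $\widehat M\otimes\Lambda V$ with the $R$-linear Koszul differential
$$x^am\otimes\xi\mapsto x^a\,dm\otimes\xi+(-1)^{|m|}\sum_ux_ux^am\otimes\lambda(u)\wedge\xi .$$
Give $x^am\otimes\xi$ degree $|m|+|a|$ and weight $|\xi|-|a|$. The formula
$$m\langle G\rangle\bar\xi\mapsto x^Gm\otimes\lambda_G\wedge\xi$$
embeds $\mathcal C_p(K,\lambda;M)$ in the part of weight $p$.

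This embedding is a quasi-isomorphism. Indeed, filter by the size of $\operatorname{supp}a$. The piece with support $G$ is the tensor product of $M_G$, the exterior algebra of a complement to $\operatorname{span}\lambda(G)$, and the complexes
$$x_uk[x_u]\xrightarrow{\ x_u\ }x_uk[x_u]\,\lambda(u)\qquad(u\in G).$$
The cohomology of each of the latter is spanned by $x_u\lambda(u)$.

For $M=\underline k$ we obtain $H^j(\mathcal R_p)=(R/\Theta)_j$, trivializing $\Lambda^nV$ by $e_1\wedge\dots\wedge e_n$. For $M=D$ we obtain a graded $R$-module structure on $Y=\bigoplus Y_j$. The map $\phi_*:R/\Theta\to Y$ is $R$-linear.

**Step 3: top degree.** In $\mathcal D_0$ put $z_F=F\langle F\rangle$. By Step 1, $z_\varnothing$ is a basis of $Y_n$. If $F=uG$, then
$$d(F\langle G\rangle)=z_G+(-1)^{n-|F|}z_F.$$
So $[z_F]=\pm[z_\varnothing]$, with a sign depending only on $|F|$. For a facet $F$ we have $\det\lambda_F\cdot\phi_*(x^F)=\omega_F[z_F]$. Facet monomials span $(R/\Theta)_n$ by Step 2. Thus $\phi_*=\pm\deg$ in degree $n$.

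**Step 4: $Y$ has no socle below degree $n$.** Let $0\ne y\in Y_j$ with $j<n$. Choose a vertex $u$ of a face occurring in $y$. In $\widehat D\otimes\Lambda V$ put
$$w=\sum_{G\not\ni u}y_{uG}\,(uG)\otimes\lambda_G .$$
Since $x_tF=0$ for $t\notin F$, we get $dw=\partial w+(-1)^jx_uy$.

Hence $\partial w$ is a cocycle, and it involves no variables $x_t$. Its coefficient at any face $G$ is therefore killed by $\lambda(t)\wedge{}$ for all $t\in G$. So $\partial w$ has the form (5) for $Y_{j+1}$. Its coefficient at $G\not\ni u$ is $y_{uG}\lambda_G$, so it is nonzero. Thus $x_uy\ne0$ in $Y$.

By iteration, every nonzero element of $Y_j$ has a nonzero multiple in $Y_n$. With Step 3, this shows that $\ker\phi_*$ is exactly the radical of the pairing. So $\phi_*$ has rank $d_j$ in degree $j$.

**Step 5: counting.** The complex $\mathcal R_p$ lies in degrees at most $j$, and
$$\sum_i(-1)^{j-i}\dim\mathcal R_p^i=\sum_i(-1)^{j-i}\binom{n-i}{n-j}f_{i-1}(K)=h_j .$$
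Put $t=\dim H^j(\mathcal R_p)$. Applying (4) to $0\to\mathcal R_p\to\mathcal D_p\to\mathcal C_p(K)\to0$ gives
$$0=(h_j-t)+\chi_j(\mathcal C_p(K))+(t-d_j).$$
Finally, $\mathcal C_p(K)\to\mathcal C_p(\Sigma)$ is a quasi-isomorphism by (1). ∎

*Proof of Theorem D.* For nonempty $G\in\Sigma$, let $Z_G$ be the set of points of $|\Sigma|$ whose barycentric coordinates at all vertices of $G$ are at least $1/n$. It lies in the open star of $G$ and is star-shaped about the barycenter of $G$. Radial projection from that barycenter deformation retracts $|K|\setminus Z_G$ onto $|\operatorname{cost}G|$.

Let $S_G$ be the singular chain complex of $(|K|,|K|\setminus Z_G)$, and let $S_\varnothing$ be the augmented singular chain complex of $|K|$. Grade them as in $D$. They form a system on $\Sigma$, and $D\to S$ is a facewise quasi-isomorphism. So are both maps
$$C\leftarrow\operatorname{cone}(\underline k\xrightarrow{\omega}D)\to\operatorname{cone}(\underline k\xrightarrow{\omega}S).$$
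The homeomorphism identifies the systems $S$ for $K$ and $K'$, and homologous cycles give isomorphic systems of cones. Now apply Theorem 3.1. ∎

## 4. Three lemmas

For a subcomplex $\Delta$, define the graded subspace
$$N(\Delta)=\operatorname{im}\big(H^*(\mathcal C(\Delta))\to H^*(C_\varnothing)\big).$$
It decreases as $\Delta$ grows. If $\dim\Delta\le0$, then $N(\Delta)=\bigcap_{u\in\Delta}\ker r_u$. In particular, for any $\Delta$, the map $r_u$ kills $N(\Delta)$ for every vertex $u\in\Delta$.

### Subdivisions

For a face $\sigma$ of a subdivision, let $\operatorname{car}\sigma$ be the smallest face of $K$ containing it.

**Lemma 4.1.** *Let $K'$ subdivide $K$.*

1. *The system $\sigma\mapsto C_{\operatorname{car}\sigma}$ maps by a facewise quasi-isomorphism to the system $C$ of $K'$. In particular, the singular locus of $K'$ is the induced subdivision of $\Sigma$.*
2. *If $\Delta'\subseteq K'$ subdivides $\Delta\subseteq K$, then $N(\Delta')=N(\Delta)$.*

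*Proof.* (1) The subdivision chain map sends chains of $\operatorname{cost}(\operatorname{car}\sigma)$ to chains of $\operatorname{cost}\sigma$. Both relative complexes compute the local homology at an interior point of $\sigma$. For $\sigma=\varnothing$, both compute $\widetilde H_*(|K|)$. Now divide by $\omega$.

(2) Use the system from (1). Define $s:\mathcal C(\Delta')\to\mathcal C(\Delta)$ by $s(m\langle\sigma\rangle)=m\langle G\rangle$ if $\sigma$ and $G=\operatorname{car}\sigma$ have the same dimension and are coherently oriented. Send the summands with $\dim\sigma<\dim G$ to zero.

This is a chain map. Indeed, an interior codimension-one face of a subdivided simplex has two cofaces in that simplex, and they cancel; a boundary face has exactly one. Filter by carriers. On the piece belonging to a nonempty $G$, the map $s$ is $C_G$ tensored with evaluation of relative cochains on the fundamental class of $(G,\partial G)$. So $s$ is a quasi-isomorphism. It commutes with projection to $C_\varnothing$. ∎

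From now on we use the system $\sigma\mapsto C_{\operatorname{car}\sigma}$ on subdivisions.

### Removing edges

**Lemma 4.2.** *Let $E$ be a set of edges that are maximal faces of $\Sigma$ and satisfy $r_e=0$. Then*
$$\chi_j(\mathcal C_p(\Sigma,\lambda))=\chi_j(\mathcal C_p(\Sigma\setminus E,\lambda))+\binom{n-2}p\sum_{e\in E}\ \sum_{c\le j-2}(-1)^{j-c}\dim H^c(C_e).$$
*In particular, the difference does not depend on $\lambda$.*

*Proof.* We first show that the inclusion $C_e[-2]\to\mathcal C(\Sigma)$ is zero on cohomology.

We have $H^{i+1}(\mathcal R_0)=\widetilde H^i(K)$. By Steps 1 and 3, the only cohomology of $\mathcal D_0$ is $k$ in degree $n$, and $H^n(\mathcal R_0)\to H^n(\mathcal D_0)$ is evaluation on $\pm\omega$. The connecting map therefore identifies $H^i(\mathcal C(K))$ with $L_i(\varnothing)^*\subseteq\widetilde H^i(K)$.

The summands indexed by $G\supseteq e$ form subcomplexes of $\mathcal R_0$, $\mathcal D_0$ and $\mathcal C(K)$. By naturality, a class coming from the last subcomplex corresponds to a class that comes from $H^i(K,\operatorname{cost}e)$ and vanishes on $\omega$. Such a class lies in $W_e^i=0$. Restriction to $\Sigma$ maps this subcomplex quasi-isomorphically onto $C_e[-2]$, which proves the assertion.

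Since $\Lambda^pV\to\Lambda^pV_e$ is onto, (3) shows that the first map in
$$0\to\bigoplus_{e\in E}C_e[-2]\otimes\Lambda^pV_e\to\mathcal C_p(\Sigma)\to\mathcal C_p(\Sigma\setminus E)\to0$$
is also zero on cohomology. So the connecting maps are onto, and (4) gives the formula. ∎

### Cap products

**Lemma 4.3.** *Condition (b) of Theorem A is equivalent to*
$$r_v\big(N(\Sigma-v)\big)=\operatorname{im}r_v.\tag{6}$$

*Proof.* The kernel of $r_v$ is the image of $\widetilde H_*(K-v)$ in $L_*(\varnothing)$. Also $N(\Sigma-v)=N(K-v)$ by (1). In view of (2), it suffices to prove that, for $0\le c\le n-2$, the space $N^c(K-v)$ is the image of $\omega\frown H^c(K-v)$ in $L_{n-1-c}(\varnothing)$.

Order the vertices with $v$ last. Write the differential of $\mathcal C(K-v;D)$ as $\partial+\delta$, where $\delta$ enlarges $G$. Define
$$\eta(F\langle G\rangle)=\begin{cases}(-1)^{n-|F|}F\langle G\setminus\min F\rangle&\text{if }\min F\in G,\\0&\text{otherwise.}\end{cases}$$
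Then $\delta\eta+\eta\delta=1$ on all terms with $F\not\subseteq\{v\}$. So $\mathcal C(K-v;D)$ has no cohomology in degrees at most $n-2$. Hence the connecting map $H^c(\mathcal C(K-v))\to\widetilde H^c(K-v)$ is injective.

Let $\beta$ be a simplicial $c$-cocycle on $K-v$. The element $\phi(\beta)=\sum\omega_F\beta(G)F\langle G\rangle$ is killed by both $\partial$ and $\delta$. Put
$$y_0=\eta\phi(\beta),\qquad y_{i+1}=-\eta\partial y_i\quad(0\le i<c).$$
The terms of $y_i$ have $|F|=n-i\ge2$ and $|G|=c-i$. Inductively, $\delta y_0=\phi(\beta)$ and $\delta y_{i+1}=-\partial y_i$. Since $\delta\partial y_c=0$, the chain $\partial y_c$ is a multiple of the vertex $v$. As it is a boundary, it is zero.

Thus $y=\sum y_i$ satisfies $dy=\phi(\beta)$. It represents the unique class of $H^c(\mathcal C(K-v))$ mapping to $[\beta]$, and every class arises in this way.

It remains to compute the $\varnothing$-component $y_c$. Start from a term $F\langle G\rangle$ with $F=v_0\cdots v_{n-1}$. The first $\eta$ requires $v_0\in G$. The next $\eta$ gives zero unless $\partial$ has deleted $v_0$ and $v_1\in G$. Continuing in this way,
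$$y_c=\pm\sum_F\omega_F\,\beta(v_0\cdots v_c)\,v_c\cdots v_{n-1},$$
with a sign depending only on $n$ and $c$. Modulo the star of $v$, this is the Alexander–Whitney formula for $\pm\,\omega\frown\beta$. ∎

For an edge $e=uv$, the map $r_e$ factors through both $r_u$ and $r_v$. Consequently,
$$u\in\Delta\ \text{ and }\ r_v(N(\Delta))=\operatorname{im}r_v\quad\Longrightarrow\quad r_{uv}=0.\tag{7}$$

## 5. Sufficiency in Theorem A, and Theorem C

*Proof of sufficiency in Theorem A.* Condition (a) passes to subdivisions by Lemma 4.1, and (b) is topological. So it suffices to show that $v$ is irrelevant in $K$. If $v\notin\Sigma$, this follows from Theorem 3.1.

Otherwise, let $E$ be the set of edges of $\Sigma$ containing $v$. They are maximal faces by (a), and they satisfy $r_e=0$ by (6) and (7). By Lemma 4.2, it suffices to show that $\chi_j(\mathcal C_p(\Sigma\setminus E))$ is independent of $\lambda(v)$. Consider
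$$0\to C_v[-1]\otimes\Lambda^pV_v\to\mathcal C_p(\Sigma\setminus E)\to\mathcal C_p(\Sigma-v)\to0.$$
The Betti numbers of the outer terms do not depend on $\lambda(v)$. Up to sign, the connecting map is the composite
$$H^c(\mathcal C_p(\Sigma-v))\to H^c(C_\varnothing)\otimes\Lambda^pV\to H^c(C_v)\otimes\Lambda^pV_v .$$
By (3), the image of the first arrow contains $N^c(\Sigma-v)\otimes\Lambda^pV$. By (6), the composite therefore has image $r_v(H^c(C_\varnothing))\otimes\Lambda^pV_v$. Its dimension is independent of $\lambda(v)$, and (4) finishes the proof. ∎

*Proof of Theorem C.* Remove all edges of $\Sigma$ by Lemma 4.2, leaving the $0$-skeleton $\Sigma^0$. Apply (4) to
$$0\to\bigoplus_vC_v[-1]\otimes\Lambda^pV_v\to\mathcal C_p(\Sigma^0)\to C_\varnothing\otimes\Lambda^pV\to0.$$
Up to sign, the connecting map in degree $j-1$ is the natural map
$$\Phi_p:L_p(\varnothing)\otimes\Lambda^pV\to\bigoplus_vL_p(v)\otimes\Lambda^pV_v .$$
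Transposing shows that it has rank $\rho_p(\lambda)$.

Now substitute $q=n-1-c$. The empty face contributes $-\binom np\sum_{q\ge p}(-1)^{q-p}b_q(\varnothing)$. A vertex or edge $G$ contributes $-\binom{n-|G|}p\sum_{q>p}(-1)^{q-p-|G|}b_q(G)$. Theorem 3.1 and $d_p=d_j$ give the formula. ∎

## 6. Necessity in Theorem A, and Theorem B

We compare two characteristic functions that come from colorings.

Let $\Gamma$ be a complex with a system and a proper vertex coloring by $1,\dots,n-1$. Let $v$ have color $a$. Put $\mu(u)=e_{\operatorname{color}(u)}$, and let $\mu'$ agree with $\mu$ except that $\mu'(v)=e_n$. For $T\subseteq\{1,\dots,n-1\}\setminus\{a\}$, define three induced subcomplexes:

- $\Gamma_0$ is induced on the vertices with colors in $T$.
- $\Gamma_1$ is induced on those vertices and the vertices of color $a$ other than $v$.
- $\Gamma_2$ is induced on the vertices of $\Gamma_0$ and $v$.

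**Lemma 6.1.** *Suppose that, for some $T$ with $|T|=j-1$, the restriction map*
$$H^{j-1}(\mathcal C(\Gamma_1))\oplus H^{j-1}(\mathcal C(\Gamma_2))\to H^{j-1}(\mathcal C(\Gamma_0))\tag{8}$$
*is not onto. Then $\chi_j(\mathcal C_p(\Gamma,\mu'))>\chi_j(\mathcal C_p(\Gamma,\mu))$.*

*Proof.* For either function, $\mathcal C_p$ splits according to the wedge monomials $e_I$ with $|I|=p$. The summand for $I$ is $\mathcal C$ of the subcomplex induced on the $j$ colors outside $I$.

Color sets containing both or neither of $a$ and $n$ give the same summand for $\mu$ and $\mu'$. The remaining sets come in pairs $T\cup\{a\}$, $T\cup\{n\}$. Such a pair gives $\Gamma_1\cup\Gamma_2$ and $\Gamma_0$ for $\mu$, and it gives $\Gamma_1$ and $\Gamma_2$ for $\mu'$. Apply (4) to
$$0\to\mathcal C(\Gamma_1\cup\Gamma_2)\to\mathcal C(\Gamma_1)\oplus\mathcal C(\Gamma_2)\to\mathcal C(\Gamma_0)\to0.$$
The difference of the two values of $\chi_j$ is the sum, over $T$, of the dimensions of the cokernels of (8). ∎

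*Proof of necessity in Theorem A.* Any subdivision $\Gamma$ of $\Sigma$ extends to a subdivision $K'$ of $K$ in which $\Gamma$ is induced: cone from the barycenters of the faces outside $\Sigma$, in order of increasing dimension.

Since $k$ is infinite, $\mu$ and $\mu'$ extend to characteristic functions on $K'$ that differ only at $v$. Indeed, choose the remaining vectors one at a time, avoiding finitely many proper subspaces. By Theorem 3.1 and Lemma 4.1, it therefore suffices to find a colored subdivision $\Gamma$ of $\Sigma$ for which the two values of $\chi_j$ differ.

We color barycentric subdivisions by giving the barycenter of $G$ the color $|G|$. By (2), only the colors $1,\dots,n-1$ occur on $\Sigma$.

**Case 1: (a) fails.** Let $G\ni v$ be a maximal face of $\Sigma$ with $g=|G|\ge3$. It is singular, so there is a cocycle $\ell\in C_G^c$ with nonzero class. By (2), $g+c\le n-1$.

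In $\operatorname{sd}\Sigma$, choose a maximal face $s_1\cdots s_g$ inside $G$, with $s_1=v$ and $s_i$ of color $i$. Subdivide it as the Schlegel diagram of the cross-polytope with antipodal pairs $s_i,t_i$. This leaves its boundary unchanged. Give $t_i$ color $i$, and call the resulting complex $\Gamma$. Take
$$a=1,\qquad T=\{2\}\cup\{g+1,\dots,g+c\},\qquad j=c+2.$$
The vertex $t_2$ has carrier $G$ and is isolated in $\Gamma_0$. Hence $\ell\langle t_2\rangle$ is a cocycle of degree $j-1$ in $\mathcal C(\Gamma_0)$.

Because $g\ge3$, the edge $s_1s_2$ is still present. So $\Gamma$ contains the square $Q$ with consecutive vertices $v,s_2,t_1,t_2$. Put $Q_i=Q\cap\Gamma_i$. Restriction to $Q_i$, followed by the maps $C_{\operatorname{car}\sigma}\to C_G$, gives compatible chain maps
$$\mathcal C(\Gamma_i)\to\mathcal C(Q_i;\text{constant system }C_G).$$
For $i=1,2$ the target is acyclic, since $Q_i$ is a path. For $i=0$ we have $Q_0=\{s_2\}\sqcup\{t_2\}$, and our cocycle has nonzero image in $H^c(C_G)\otimes\widetilde H^0(Q_0)$. So (8) is not onto, and Lemma 6.1 applies.

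**Case 2: (a) holds and (b) fails.** Let $\Delta_i$ consist of the faces of $\Sigma-v$ with at most $i$ vertices. Then $N(\Delta_0)=H^*(C_\varnothing)$. Since (6) fails, there is a least $a\ge1$ with $r_v(N(\Delta_a))\ne\operatorname{im}r_v$. Choose $c$ with
$$r_v(N^c(\Delta_a))\subsetneq r_v(N^c(\Delta_{a-1})).\tag{9}$$
By (2), $0\le c\le n-2$. By (1) and (2), adding faces with at least $c+2$ vertices does not change $N^c$. Thus $a\le c+1$.

We now choose the subdivision.

- If $a=1$, take $\Gamma=\operatorname{sd}\Sigma$ and put $\Gamma^\circ=\Gamma$.
- If $a\ge2$, let $E$ be the set of edges of $\Sigma$ at $v$. Put $\Gamma^\circ=\operatorname{sd}(\Sigma-v)\cup\{v\}$ and $\Gamma=\Gamma^\circ\cup E$. By (a), $\Gamma$ subdivides $\Sigma$. Give $v$ color $a$. This coloring is proper, since the neighbors of $v$ have color $1$.

When $a\ge2$, minimality of $a$ and (7), applied to $\Delta_1$, give $r_e=0$ for all $e\in E$. So Lemma 4.2, applied to $K'$, lets us remove $E$. In both situations it suffices to apply Lemma 6.1 to $\Gamma^\circ$. Take $j=c+1$ and
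$$T=\{1,\dots,a-1\}\cup\{n-1-c+a,\dots,n-1\}.$$
Then $|T|=c$, and $a\notin T$ because $c\le n-2$. Form $\Gamma_0,\Gamma_1,\Gamma_2$ inside $\Gamma^\circ$.

We claim that $N^c(\Gamma_0)=N^c(\Delta_{a-1})$. The complex $\Gamma_0$ contains $\operatorname{sd}\Delta_{a-1}$. Any other face $\sigma$ of $\Gamma_0$ has its largest color $g$ in the second interval of $T$. Its carrier has $g$ vertices, and
$$|\sigma|\le|T\cap\{1,\dots,g\}|=c-(n-1-g).$$
By (2), $C_{\operatorname{car}\sigma}[-|\sigma|]$ has no cohomology above degree $c$. By (1), the map $H^c(\mathcal C(\Gamma_0))\to H^c(\mathcal C(\operatorname{sd}\Delta_{a-1}))$ is therefore onto. Lemma 4.1(2) proves the claim.

Consider the composite
$$H^c(\mathcal C(\Gamma_0))\to H^c(C_\varnothing)\xrightarrow{r_v}H^c(C_v).$$
By the claim, its image is $r_v(N^c(\Delta_{a-1}))$. It kills the classes coming from $\Gamma_2$, because $v\in\Gamma_2$. It sends the classes coming from $\Gamma_1$ into $r_v(N^c(\Delta_a))$, because $\Gamma_1\supseteq\operatorname{sd}\Delta_a$. By (9), the map (8) is not onto. ∎

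*Proof of Theorem B.* Suppose all subdivisions are rigid. Then (a) and (6) hold at every vertex, and (a) gives $\dim\Sigma\le1$. Since $N(\Sigma-v)\subseteq\bigcap_{u\ne v}\ker r_u$, condition (6) gives
$$L_*(\varnothing)=\ker r_v+\bigcap_{u\ne v}\ker r_u .\tag{10}$$
Taking annihilators, (10) says exactly that $W_v^q\cap\sum_{u\ne v}W_u^q=0$ for all $q$.

Conversely, suppose that $\dim\Sigma\le1$ and the sums are direct. If a face $G$ contains distinct vertices $u$ and $v$, then $W^q_G\subseteq W^q_u\cap W^q_v=0$. So Theorem C applies, and
$$\rho_p=\binom{n-1}p\sum_v\dim W_v^p$$
is independent of $\lambda$. By Lemma 4.1, every new vertex $u$ of a subdivision has $W_u^q=0$. So the hypotheses hold for all subdivisions.

Finally, suppose that $\dim\Sigma\le0$ and the singular vertices are pairwise non-adjacent. Then (a) is vacuous, and (6) is equivalent to (10). In the proof of necessity we have $\Gamma=\Sigma$, which is already induced in $K$. So we may take $K'=K$. ∎

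## 7. Applications and examples

Let $K$ be a connected oriented 3-pseudomanifold with $m$ vertices whose vertex links are connected surfaces. Then $n=4$, $\dim\Sigma\le0$, and $b_3(G)=0$ for all $G$. Theorem C gives
$$d_1=d_3=m-4,\qquad d_2=h_2-6b_2(\varnothing)+\rho_2=h_2-\dim\ker\Phi_2.\tag{11}$$

The next statement was proved for the torus with computer assistance in [Ay, §4]. It was proposed there for all genera on the basis of computations with $g\le10$.

**Corollary 7.1.** *Let $K$ be the suspension, with apices $x,y$, of a closed orientable surface of genus $g$ having $m-2$ vertices. Then $d_2=2m-10$ if $\lambda(x)$ and $\lambda(y)$ are collinear, and $d_2=2m-10+4g$ otherwise.*

*Proof.* Here $h_2=2m-10+6g$, and $W_x^2=W_y^2=L_2(\varnothing)^*$ has dimension $2g$. The space $\Lambda^2\lambda(x)^\perp+\Lambda^2\lambda(y)^\perp$ has dimension $3$ in the collinear case and $5$ otherwise. Apply (11). ∎

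Now collapse each component of an oriented $s$-component link in $S^3$ to a point. As in [Ay, §5], let $K$ triangulate the result with pairwise non-adjacent singular vertices $v_1,\dots,v_s$. Ayzenberg asked whether $K$ is rigid exactly when the components are pairwise unlinked. Write $l_{ij}$ for the linking numbers, and put $\lambda_i=\lambda(v_i)$.

**Corollary 7.2.** *We have $d_2=h_2-3s+\operatorname{rank}B_\lambda$, where*
$$B_\lambda:\bigoplus_iV/k\lambda_i\to(\Lambda^3V)^s,\qquad (u_i)_i\mapsto\Big(\sum_{i\ne j}l_{ij}\,\lambda_j\wedge\lambda_i\wedge u_i\Big)_j .$$
*In particular, $K$ is rigid if and only if all linking numbers vanish in $k$.*

*Proof.* The space $|K|$ is the link exterior $X$ with each boundary torus $T_j$ coned off. The group $H_2(K)=H_2(X,\partial X)$ has a basis $S_1,\dots,S_s$ given by Seifert surfaces of the individual components. We have $L_2(v_j)=H_1(T_j)$. The class $r_{v_j}(S_j)$ is the longitude. For $i\ne j$, the class $r_{v_j}(S_i)$ is $-l_{ij}$ times the meridian.

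Wedging with $\lambda_j$ embeds $\Lambda^2(V/k\lambda_j)$ in $\Lambda^3V$. So $\sum S_i\otimes\xi_i$ lies in $\ker\Phi_2$ exactly when, for all $j$,
$$\lambda_j\wedge\xi_j=0\qquad\text{and}\qquad\sum_{i\ne j}l_{ij}\,\lambda_j\wedge\xi_i=0 .$$
The first equations say that $\xi_i=\lambda_i\wedge u_i$ for a unique $u_i\in V/k\lambda_i$. Hence $\ker\Phi_2\cong\ker B_\lambda$, and (11) gives the formula.

Any nonzero vectors $\lambda_i$ extend to a characteristic function. The map $B_\lambda$ vanishes when they are all equal, or when all $l_{ij}$ vanish. It is nonzero when $l_{ij}\ne0$ for some pair with $\lambda_i,\lambda_j$ independent. ∎

So the answer is yes if "unlinked" means linking number zero. It is no if "unlinked" means split, as the Whitehead link shows. For a chain of three circles, $B_\lambda$ has rank $0$, $4$ or $6$ when the $\lambda_i$ span a space of dimension $1$, $2$ or $3$. This matches the differences between the values $d_2=34,38,40$ computed in [Ay, §5].

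**Example 7.3 (subdivisions are needed).** Let $P$ be a triangulated torus with a vertex $w$. The complex
$$(\overline{xy}*\operatorname{lk}_Pw)\cup(\partial\overline{xy}*(P-w))$$
triangulates the suspension of $P$, and its two singular vertices $x,y$ are adjacent. Thus $\lambda(x)$ and $\lambda(y)$ are always independent, and the complex is rigid by (11). But $W_x^2=W_y^2\ne0$, so some subdivision is not rigid.

**Example 7.4 (rigidity with non-isolated singularities).** Let $f=\begin{pmatrix}2&1\\1&1\end{pmatrix}$ act on the torus, and let $X$ be the mapping torus of the suspension of $f$. It is an oriented normal 4-pseudomanifold whose singular locus is two circles. Along them, only $L_3$ is nonzero.

Since $f-1$ is invertible over $\mathbb Z$, the Wang sequence shows that $H_3(X)$ is generated by a fiber. A fiber can be chosen to miss any given point, so all $r_v$ vanish. By Theorem B, every triangulation of $X$ is rigid.

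**Example 7.5 (condition (b) does not imply (a)).** Over $\mathbb R$, attach discs $D_1$ and $D_2$ to a circle by coverings of degrees $1$ and $2$, and put $\omega=2D_1-D_2$. This complex and its suspension both have $L_*(\varnothing)=0$, so (b) holds everywhere. The singular locus of the first is a circle, so all its subdivisions are rigid. The singular locus of the suspension is two-dimensional, so it has a non-rigid subdivision.
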